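\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sat}{\operatorname{sat}}

\title{On the Undecidability of Rate-induced Tipping in Multi-Dimensional Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1-dimensional systems, the possibility of \emph{rate-induced tipping} (R-tipping) can largely be read from the positions of the equilibria. We show that in higher dimensions no testable condition is both necessary and sufficient. In a fixed dimension, no algorithm decides whether a polynomial system $\dot x=F(x-\Lambda(rt)e)$, with a hyperbolic sink and a compact trapping region, R-tips for some rate $r$. This remains true under the promise that the answer is the same for all sufficiently small perturbations of the system. The same holds for \emph{forward basin stability} and \emph{forward inflowing stability}. With a cylindrical trapping region, it holds even for \emph{strongly monotone} systems. The proof rests on a topological condition that guarantees R-tipping: a loop determined by the frozen systems is not contractible. We construct polynomial systems in which this loop represents a given element of a group with unsolvable word problem, and in which it is the only obstruction to tracking.
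\end{abstract}

\section{Introduction}\label{intro}

A system can lose a stable state that never bifurcates, simply because the state moves too quickly to be followed. This is known as rate-induced tipping \cite{AWVC}. A central aim of its theory is to predict from the equations whether a given change of parameter is dangerous at some rate. We recall the setting of \cite{APW,KJ} and then describe what can and cannot be predicted.

Consider the family of \emph{frozen systems}
\begin{equation}\label{frozen}
\dot x=f(x,\lambda),\qquad x\in\R^n,\quad\lambda\in[0,1],
\end{equation}
where $f$ is $C^2$. Suppose that \eqref{frozen} has a continuous branch $X(\lambda)$ of hyperbolic sinks, which we call the \emph{stable path}, and write $\B(\lambda)$ for the basin of $X(\lambda)$. A \emph{parameter shift} is a function $\Lambda\in C^2(\R,(0,1))$ with limits $0$ at $-\infty$ and $1$ at $+\infty$, whose derivative tends to $0$ at both ends. The standard example is $\Lambda(s)=\frac12(1+\tanh s)$. For each rate $r>0$ the system
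\begin{equation}\label{nonaut}
\dot x=f(x,\Lambda(rt))
\end{equation}
has a unique solution $x^r$ that tends to $X(0)$ as $t\to-\infty$. If $x^r(t)\to X(1)$ as $t\to\infty$, we say that $x^r$ \emph{tracks} the path. Otherwise there is \emph{R-tipping} at rate $r$.

For $n=1$, Ashwin, Perryman and Wieczorek \cite{APW} showed that forward basin stability (FBS) excludes R-tipping. Kiers and Jones \cite{KJ} showed that this fails for $n=2$ and introduced forward inflowing stability (FIS), which excludes R-tipping in every dimension. They singled out monotone systems as a tractable class, and they left open how to determine in general whether a path is FIS. Wieczorek, Xie and Ashwin \cite{WXA} later gave testable sufficient conditions for R-tipping in all dimensions, and characterized R-tipping through regular equilibrium edge states by connecting orbits.

We prove that this search for testable conditions cannot be completed. From a word $w$ in the generators of a fixed group we compute a polynomial system $f(x,\lambda)=F(x-\lambda e)$ with a compact trapping region, in a dimension independent of $w$. If $w=1$ in the group, the path is FBS and FIS, and no nondecreasing shift causes R-tipping at any rate. If $w\ne1$, the path is neither FBS nor FIS, and every shift causes R-tipping at some rate. Each alternative persists under all sufficiently $C^1$-small perturbations. Since the word problem can be unsolvable, none of these properties can be decided, even if we agree to ignore every borderline system.

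Section \ref{known} recalls the known conditions and compares our result with earlier work on undecidability. Section \ref{guarantee} gives a topological condition that guarantees R-tipping, and Section \ref{prevent} gives a condition that implies FBS and FIS. In Section \ref{model} we build a model system that contracts a given loop whenever this is topologically possible. In Section \ref{main} we make the model polynomial and prove the main result, Theorem \ref{mainthm}. Section \ref{monotone} extends it to monotone systems, and Section \ref{conclusion} discusses its scope.

\section{Known Conditions and Robust Instances}\label{known}

We begin with the two conditions from \cite{APW,KJ}. Both refer to a given shift $\Lambda$.

\begin{defn}
The stable path is \emph{forward basin stable} if, for every $s$, the closure of $\{X(\Lambda(u)):u<s\}$ lies in $\B(\Lambda(s))$. It is \emph{forward inflowing stable} if there are compact sets $K_s$, increasing with $s\in\R$, such that
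\begin{enumerate}
\item $X(\Lambda(s))\in\Int K_s$, and $f(\cdot,\Lambda(s))$ points strictly into $K_s$ on $\partial K_s$;
\item $X(0)\in\Int\bigcap_sK_s$ and $X(1)\in\Int K_+$, where $K_+=\overline{\bigcup_sK_s}$;
\item $K_+$ is a compact subset of $\B(1)$.
\end{enumerate}
\end{defn}

We say that a vector $v$ points strictly into $K$ at $x$ if $x+tv'\in K$ for all $v'$ near $v$ and all small $t>0$. We will use the following two facts.

\begin{thm}\label{old}
\begin{enumerate}
\item \cite[Lemma 2.3]{APW} As $r\to0$, $\sup_t|x^r(t)-X(\Lambda(rt))|\to0$, and $x^r$ tracks for all small $r$.
\item \cite[Proposition 4.3]{KJ} If the path is FIS, there is no R-tipping at any rate.
\end{enumerate}
\end{thm}

A \emph{trapping region} is a closed set $W$, containing the stable path in its interior, that no solution of $\dot x=f(x,\lambda(t))$ with $\lambda(t)\in[0,1]$ can leave.

\begin{defn}
A property of $f$ holds \emph{robustly} if it holds for every $C^2$ family $g(x,\lambda)$ that is sufficiently $C^1$-close to $f$ on $W\times[0,1]$, with the stable path replaced by its continuation $X_g$. A system is a \emph{robust instance} for a property if either the property or its negation holds robustly.
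\end{defn}

Many questions about differential equations are undecidable. Recent examples are Lyapunov stability \cite{Kor} and global asymptotic stability \cite{SLL} of homogeneous polynomial vector fields, where the equilibrium is not hyperbolic. Restricting to robust instances has been the standard way to recover decidability. It does so for reachability \cite{BGH} and for the escape of a single point from a set \cite{Neu}. Gra\c{c}a and Zhong \cite{GZ} constructed a sink whose basin is robustly non-computable, but their phase space is unbounded. For structurally stable planar systems on a compact set they proved that the basins are computable.

R-tipping concerns a whole curve of solutions, one for each rate, and a curve can carry a homotopy class that no perturbation changes. This is what allows undecidability to survive both compactness and robustness. A similar use of topology, for robust solvability of systems of equations, appears in the work of Franek and Kr\v{c}\'al \cite{FK}.

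\section{A Condition to Guarantee R-Tipping}\label{guarantee}

Suppose $X(0)\in\B(1)$. Then there are two natural paths from $X(0)$ to $X(1)$: the stable path, and the forward orbit of $X(0)$ under $f(\cdot,1)$. We call the second the \emph{jump orbit}. The \emph{jump loop} is the jump orbit followed by the reversed stable path. The next theorem extends the intermediate value arguments of \cite{APW,WXA}, but it needs no threshold or edge state.

\begin{thm}\label{topological}
Let $W$ be a trapping region and let $U\supset W$ be open. Suppose that $X(0)\in\B(1)$ and that the jump loop is not null-homotopic in $U$. Then $X([0,1])\not\subset\B(1)$, and for every parameter shift there is R-tipping at some rate and the path is neither FBS nor FIS. The same is true for every sufficiently $C^1$-close $g$ for which $W$ is a trapping region.
\end{thm}

\begin{proof}
Suppose that $x^r$ tracks for every $r$. Then each $x^r$, together with its limits, is a path in $W$ from $X(0)$ to $X(1)$. We consider its homotopy class in $U$ with fixed endpoints.

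Choose small balls $B_0,B_1\subset W$ about $X(0),X(1)$, in adapted norms, so that for $\lambda$ near $i\in\{0,1\}$ the field $f(\cdot,\lambda)$ points into $B_i$ and contracts distances there. For large $s_0$ we have $x^r(s/r)\in B_0$ for all $s\le-s_0$ and all $r$. The contraction shows that $x^r(-s_0/r)$ is continuous in $r$. Given $r_0$, enlarge $s_0$ so that $x^{r_0}(s_0/r_0)\in\Int B_1$ and $B_1$ is forward invariant for $s\ge s_0$. For $r$ near $r_0$, the paths $s\mapsto x^r(s/r)$ are then uniformly close on $[-s_0,s_0]$ and lie in the convex sets $B_0,B_1$ elsewhere. So the class of $x^r$ is locally constant, and hence independent of $r$.

For small $r$ it is the class of the stable path, by Theorem \ref{old}. Now let $r\to\infty$. The ball $B_0$ can be taken arbitrarily small, and $x^r$ moves by $O(s_0/r)$ during $[-s_0/r,0]$. Hence $x^r\to X(0)$ uniformly on $(-\infty,0]$. Since $\Lambda(rt)\to1$ for $t>0$, the solution $x^r$ converges to the jump orbit on bounded intervals of positive time, and afterwards it is trapped in $B_1$. So for large $r$ its class is that of the jump orbit. The two classes differ by hypothesis, a contradiction. Thus there is R-tipping at some rate, and the path is not FIS by Theorem \ref{old}.

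For $\lambda$ equal or close to $1$, the jump loop of the path $X|_{[0,\lambda]}$ is defined and freely homotopic to the original one. If $X([0,\lambda])\subset\B(\lambda)$, this whole loop lies in $\B(\lambda)$. The frozen flow then carries it, inside $W$, into a small ball about $X(\lambda)$, which is impossible. In particular the path is not FBS.

Finally, the class of the jump loop is determined by the stable path and a finite orbit segment ending in $\Int B_1$. It is therefore unchanged by $C^1$-small perturbations.
\end{proof}

\begin{ex}
In polar coordinates $(R,\varphi)$ on an annulus, let $\dot R=1-R$ and $\dot\varphi=-\sin(\varphi-3\pi\lambda/2)$. The sink moves counterclockwise through $3\pi/2$, while the jump orbit moves clockwise through $\pi/2$. The jump loop winds once around the annulus. So every shift causes R-tipping at some rate, although both very slow and very fast shifts are tracked.
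\end{ex}

\section{Forward Basin Stability and Forward Inflowing Stability}\label{prevent}

For the opposite alternative we need a condition that gives FBS and FIS robustly. An \emph{$\varepsilon$-solution} is an absolutely continuous curve, defined on an interval starting at $t=0$, such that
\[
|\dot x-f(x,\lambda(t))|\le\varepsilon\ \text{ a.e.},\qquad|x(0)-X(\lambda_0)|\le\varepsilon,
\]
for some nondecreasing $\lambda(t)\in[0,1]$ and some $\lambda_0\in[0,\lambda(0)]$.

\begin{defn}
The stable path is \emph{uniformly tracked} if there is a compact $W_0\subset\Int W$ with the following property. For each $\delta>0$ there are $\varepsilon>0$ and $t_*<\infty$ such that every $\varepsilon$-solution stays in $W_0$ and satisfies $|x(t)-X(\lambda(t))|<\delta$ outside a set of times of measure at most $t_*$.
\end{defn}

The proof of the next proposition follows Conley's construction of attracting neighborhoods from pseudo-orbits \cite{Con}.

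\begin{prop}\label{uniform}
If the path is uniformly tracked, then the following holds robustly: $X([0,1])\subset\B(1)$, and for every nondecreasing shift the path is FBS and FIS and there is no R-tipping at any rate.
\end{prop}

\begin{proof}
Choose $\delta$ so that, for all $g$ close to $f$ and all $\lambda$, the $\delta$-ball about $X(\lambda)$ lies in the basin $\B_g(\lambda)$ of $X_g(\lambda)$. Take the corresponding $\varepsilon$, and assume also that $|g-f|\le\varepsilon/4$. Call a point \emph{$\lambda$-reachable} if it lies on an $\varepsilon$-solution whose parameter never exceeds $\lambda$, and let $K(\lambda)$ be the closure of the set of such points. These sets are compact and increase with $\lambda$.

Let $x:[0,t_0]\to\R^n$, with $t_0>0$, satisfy $x(0)\in K(\lambda)$ and $|\dot x-g(x,\lambda)|\le\varepsilon/4$. Take a $\lambda$-reachable point $x_1$ very close to $x(0)$. The curve $x(t)+(1-t/t_0)(x_1-x(0))$ continues an $\varepsilon$-solution, so $x(t_0)$ is $\lambda$-reachable. We apply this observation three times.

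First, taking $x$ to be a short straight segment shows that $g(\cdot,\lambda)$ points strictly into $K(\lambda)$. Second, the $g(\cdot,\lambda)$-orbit of any point of $K(\lambda)$ coincides, from time $t_0$ on, with part of an $\varepsilon$-solution. It therefore enters the $\delta$-ball about $X(\lambda)$. Hence $K(\lambda)\subset\B_g(\lambda)$ and $X_g(\lambda)\in K(\lambda)$. Third, moving slowly away from $X_g(\lambda)$ along straight lines shows that $K(\lambda)$ contains a ball about $X_g(\lambda)$ whose radius does not depend on $\lambda$.

It follows that $X_g([0,\lambda])\subset K(\lambda)\subset\B_g(\lambda)$, which gives FBS. The sets $K_s=K(\Lambda(s))$ satisfy the definition of FIS, because $K(0)\subset K_s\subset K(1)$ and the balls have a fixed radius. Theorem \ref{old} then excludes R-tipping.
\end{proof}

\section{A System that Contracts Loops}\label{model}

We now build a system in which a fast shift places the state on a prescribed loop, at a position that depends on the rate. The system then searches for a null-homotopy of the loop. If it finds one, it moves the state along it and returns to rest.

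\subsection{The group and the machine}

By the Novikov--Boone theorem \cite[Chapter 12]{Rot}, there is a finitely presented group $\mathcal G$ for which no algorithm decides whether a word $w$ in the generators equals $1$. Fix a finite connected 2-dimensional simplicial complex $\Sigma\subset\R^5$, with rational vertices including $0$, such that $\pi_1(\Sigma,0)=\mathcal G$. Fix also:
\begin{itemize}
\item an open set $O\supset\Sigma$ that retracts onto $\Sigma$;
\item a rational $\rho\in(0,1/100)$ such that the closed $10\rho$-neighborhood $N$ of $\Sigma$ lies in $O$;
\item a finite $\rho$-dense set $V\subset\Sigma$ of rational points, with $0\in V$.
\end{itemize}

Let $\sigma(s)=\min(\max(s,0),1)$. A word $w$ determines an edge loop in $\Sigma$, which we parametrize as a piecewise linear map $\gamma_w:\R\to\Sigma$ vanishing outside $(2,3)$. Using Bernstein polynomials, compute a rational polynomial curve $\Gamma_0$ with $\Gamma_0(0)=\Gamma_0(1)=0$ such that
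\[
\Gamma(\theta):=\Gamma_0(\sigma(\theta-2))
\]
is within $\rho$ of $\gamma_w(\theta)$ for all $\theta$. Put $\eta(\theta)=8\sigma(\theta)-8\sigma(\theta-4)$, and compute a rational Lipschitz constant $L$ for $(\eta,\Gamma)$.

A \emph{filling} consists of integers $J\ge\max(10,L/\rho)$ and $l_*\ge1$, and points $z_{i,l}\in V$ for $i\in\mathbb Z$ and $0\le l\le l_*$, such that
\begin{enumerate}
\item[(F1)] $z_{i,l}=0$ if $i\notin(2J,3J)$ or $l=l_*$;
\item[(F2)] $|z_{i,l}-z_{i',l'}|\le3\rho$ if $|i-i'|\le2$ and $|l-l'|\le1$;
\item[(F3)] $|z_{i,0}-\Gamma(i/J)|\le2\rho$.
\end{enumerate}
These amount to finitely many rational inequalities. If $w=1$, a filling is obtained by sampling a null-homotopy of $\gamma_w$ on a fine grid and rounding to $V$.

We use one fixed counter machine. Its configurations are integer vectors $c=(q,n_1,n_2,i,j)$, where $q\in\{0,\dots,Q\}$ is the state and the other entries are counters. A step replaces $c$ by $c+\Delta(c)$. The increment $\Delta(c)$ depends only on $q$ and on which of $n_1,n_2$ vanish, and it changes each counter by at most $1$. The state $Q$ is the halting state, and there $\Delta=0$. Some other states $q$ are \emph{writing states}, each labelled by a point $z_q\in V$.

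Two counters suffice to simulate any Turing machine step by step \cite[Chapter 14]{Min}. So we can choose the machine, and an initial configuration $c_w=(0,n_1(w),0,0,0)$ computable from $w$, so that it does the following.
\begin{enumerate}
\item It lists the consequences of the relations of $\mathcal G$ until $w$ appears, and then searches for a filling.
\item It raises the counter $j$ to $J$ and leaves it there.
\item For $l=1,\dots,l_*$ in turn, it moves the counter $i$ through $J,\dots,4J$. At each value it passes through a writing state labelled $z_{i,l}$. It enters writing states at no other time.
\item It halts.
\end{enumerate}
When $w=1$, let $S$ be the number of steps taken.

\subsection{The equations}

The state of the model is $\xi=(m,T,\theta,h,y,u,d,c)\in\R^{21}$. Here $m$ senses a fast shift, $T$ is a timer, $\theta$ is a position on the loop, and $h$ is a switch. The point $y\in\R^5$ moves near $\Sigma$. The clock $u\in\R^2$ and the register $d\in\R^5$ drive the configuration $c=(q,n_1,n_2,i,j)\in\R^5$, in the two-phase manner of Branicky \cite{Bra}. The \emph{rest state} $\xi^0$ has $u=(1,0)$, $c=c_w$ and all other entries zero.

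A \emph{gate} is $\sigma$ applied to a polynomial in $\xi$. Define
\begin{align*}
\alpha&=\sigma(20m-14),&\beta&=\sigma(5-20m),\\
\omega&=\beta\,\sigma(h-3),&\nu&=\beta\,\sigma(2-h),\\
A&=\sigma(4u_2-1),&B&=-2u_2\,\sigma(-4u_2)\big(\sigma(2u_1+1)-\sigma(2u_1)\big),\\
\chi(s)&=\sigma(s+2)-\sigma(s-1),&D(h)&=2\sigma\big(\tfrac{h+1}2\big)-1-\sigma(h-5).
\end{align*}
The factors $\alpha$, $\omega$ and $\nu$ turn on loading, running and resetting. The window $\chi$ equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. The function $D$ equals $h$ on $[-1,1]$, equals $1$ on $[1,5]$, and vanishes on $[6,\infty)$. Put $\sat s=\sigma(s+\frac12)-\frac12$.

Let $\mathbf 1_{q'}(q)$ equal $1$ within $1/4$ of the integer $q'$ and $0$ beyond distance $1/2$. Let $[s]$ equal $k$ within $1/4$ of each integer $k$ with $|k|\le Q$. We take both to be linear combinations of gates and constants, and we apply $\sat$ and $[\,\cdot\,]$ componentwise. Using the $\mathbf 1_{q'}(q)$ and the zero tests $\sigma(2n_1-\frac12)$ and $\sigma(2n_2-\frac12)$, extend $\Delta$ to a polynomial in gates that is constant within $1/4$ of each configuration.

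Let $k_1=200L/\rho$, and let $k_2$ be an integer with $(2Q+2)\exp(-k_2)\le1/10$. The vector field $G$ is given by
\begin{equation}\label{G}
\begin{aligned}
m'&=-10m,\\
T'&=1-2\nu\,\sigma(T+\tfrac12),\\
\theta'&=100\alpha-\nu\sat\theta,\\
h'&=k_1\alpha\,(\eta(\theta)-h)-\beta D(h)-\omega\,\sigma(4q-4Q+3),\\
y'&=k_1\alpha\,(\Gamma(\theta)-y)+k_2\,\omega A\,\chi(j\theta-i)\sum_{q'\text{ writing}}\mathbf 1_{q'}(q)(z_{q'}-y)-\nu y,\\
u'&=\omega\,(-u_2,u_1)-\nu\,(u-(1,0)),\\
d'&=k_2\,\omega A\,(\Delta(c)-d)-\nu d,\\
c'&=\omega B\,[d]-\nu\sat(c-c_w).
\end{aligned}
\end{equation}
The number of distinct gates does not depend on $w$.

To obtain an algebraic vector field, replace $\sigma$ in every gate by
\[
\sigma_\kappa(s)=\frac12+\frac{\sqrt{1+\kappa^2s^2}-\sqrt{1+\kappa^2(s-1)^2}}{2\kappa},\qquad\kappa=\kappa_0(1+T^2)^2,
\]
where $\kappa_0$ is a large integer. Call the result $G_\kappa$. The gates thus become sharper as the timer runs. Since $|\sigma_\kappa-\sigma|\le1/(2\kappa)$, we have
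\begin{equation}\label{leak}
|G_\kappa-G|\le C/\kappa\quad\text{on}\quad\mathcal R=\{y\in N,\ |h|\le10,\ |u|\le2,\ |d|_\infty\le Q+1\}.
\end{equation}

From now on, a quantity is called \emph{small} if it is at most $C/\kappa_0$, where $C$ is computable from $w$ and independent of $\kappa_0$ and $S$. We will compare finitely many small quantities with positive numbers computable from $w$. A suitable $\kappa_0$ can therefore be computed without knowing whether $w=1$.

\begin{lemma}\label{sink}
The field $G_\kappa$ has a zero $\xi^*$ at small distance from $\xi^0$. On the ball $|\xi-\xi^0|\le\rho$ we have $\langle\xi-\xi^*,G_\kappa(\xi)\rangle\le-\frac12|\xi-\xi^*|^2$. The eigenvalues of $DG_\kappa(\xi^*)$ lie within $1/10$ of $\{-1,-2,-10\}$.
\end{lemma}

\begin{proof}
On this ball $\alpha=\omega=0$ and $\beta=\nu=1$. So $G$ is a diagonal linear function of $\xi-\xi^0$, with entries $-1$, $-2$ and $-10$. It suffices to show that $G_\kappa-G$ is small in $C^1$ there. The smoothed gates are bounded in $C^1$ uniformly in $\kappa_0$. A gate whose argument stays away from the corners $0$ and $1$ changes by a small amount in $C^1$. Every other gate in \eqref{G} is multiplied by $\alpha$ or $\omega$, whose smoothed versions are small in $C^1$.
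\end{proof}

The parameter enters through one more variable $\ell$. Writing $e_m$ for the unit vector in the $m$-direction and $\tau$ for time, the \emph{model system} is
\begin{equation}\label{modelsys}
\ell'=b(\tau)\mu,\qquad\xi'=G_\kappa(\xi)+10\mu e_m,\qquad\mu=\lambda(\tau)-\ell.
\end{equation}
Here $b\ge1$ is an arbitrary locally bounded measurable function. The stable path is $(\lambda,\xi^*)$, and $\varepsilon$-solutions are defined as in Section \ref{prevent}. Let $Z_0=\{y\in N,\ |\xi-\xi^0|_\infty\le100\}$.

\begin{lemma}\label{key}
For a value of $\kappa_0$ computable from $w$, the following hold.
\begin{enumerate}
\item If $w=1$, there is a compact $Z\subset\{y\in\Int N\}$ with this property. For each $\delta>0$ there are $\varepsilon>0$ and $\tau_*<\infty$ such that every $\varepsilon$-solution of \eqref{modelsys}, for any $b$, has $\xi\in Z$ and $-\delta\le\ell\le1+\delta$ at all times, and has $|\mu|+|\xi-\xi^*|<\delta$ outside a set of measure at most $\tau_*$.
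\item For any $w$, consider the exact solution with $\lambda\equiv1$ that starts at $(0,\xi^*)$. Suppose $b\le1.001$ whenever $\xi\in Z_0$. Then this solution converges to $(1,\xi^*)$, and its $y$-component is a loop in $\Int N$ that is freely homotopic to $\gamma_w$ in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove statement 1 in four steps, taking $\varepsilon\le\kappa_0^{-1}(7S+30)^{-2}$. We work on the maximal interval on which $\xi\in\mathcal R$. The estimates will keep $\xi$ in the interior of $\mathcal R$, so this is the whole domain. By \eqref{leak},
\[
\xi'=G(\xi)+10\mu e_m+E,\qquad|E|\le C/\kappa+\varepsilon,
\]
and in particular $|E|$ is small. Below, $\alpha,\beta,\omega,\nu$ denote the unsmoothed functions.

\emph{Step 1: loading happens at most once.} Let $\bar\ell$ and $\bar m$ solve the $\ell$- and $m$-equations without error, starting from $\lambda_0$ and $0$, and put $\bar\mu=\lambda-\bar\ell$. Then $|\ell-\bar\ell|\le\varepsilon$ and $|m-\bar m|\le2\varepsilon\le0.01$. Since $\lambda$ is nondecreasing, $\bar\ell$ is nondecreasing and
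\begin{equation}\label{lag}
0\le\bar\mu,\bar m\le\lambda,\qquad\int\bar m\le\int\bar\mu\le1.
\end{equation}
Now $\beta<1$ only when $m>0.2$, so the set $\{\beta<1\}$ has measure less than $6$.

Let $\tau_1$ be the first time at which $m=0.7$, and let $\tau_2$ be the next time at which $m=0.3$. If $\tau_1=\infty$, only the first paragraph of Step 2 and the last two paragraphs of Step 4 are needed. Otherwise $\tau_2-\tau_1<6$, and $\lambda\ge0.69$ after $\tau_1$. If $\bar\ell(\tau_2)<0.37$, then $\bar\mu>0.32$ on $[\tau_1,\tau_2]$, which forces $\bar m(\tau_2)\ge0.32$. This is false. So after $\tau_2$ we have $\bar\mu\le0.63$, hence $\bar m\le0.63$ and $m<0.7$. Therefore $\alpha=0$ outside $[\tau_1,\tau_2]$, and $\beta=0$ inside it.

\emph{Step 2: loading.} Before $\tau_1$, as long as $h\le1$, we have $\omega=0$ and $\nu=\beta$. So each of $\theta,h,y,u,d,c$ is contracted towards its rest value at rate $\beta$. Since $\beta=1$ outside a set of measure $6$, their deviations from rest remain small. Also $T\ge-1/2$ at all times.

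On $[\tau_1,\tau_2]$ we have $\theta'=100\alpha+O(|E|)$, so $\theta\le601$. The distance $\delta_1=|(h,y)-(\eta(\theta),\Gamma(\theta))|$ satisfies
\[
\delta_1'\le-k_1\alpha\delta_1+100L\alpha+(1+L)|E|.
\]
By the choice of $k_1$, it follows that $\delta_1\le3\rho/4$ throughout. The deviations of $u,d,c$ from rest remain small.

\emph{Step 3: running the machine.} Let $\tau_3\ge\tau_2$ be the first time at which $h\le2.5$. We show that
\begin{equation}\label{run}
\tau_3\le\tau_1+7S+25,\qquad\operatorname{dist}(y,\Sigma)\le8\rho\ \text{ on }[\tau_2,\tau_3],\qquad|y(\tau_3)|\le4\rho.
\end{equation}
Work on the interval $I=[\tau_1,\min(\tau_3,\tau_1+7S+30)]$. There $\nu=0$, so $T'\ge1/2$. The definition of $\kappa$ and the choice of $\varepsilon$ then show that
\begin{equation}\label{summable}
\int_I(1+\tau-\tau_1)\,|E|\,d\tau\quad\text{is small.}
\end{equation}
This estimate is what makes $\kappa_0$ independent of $S$.

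After $\tau_2$, both $\theta$ and $|u|$ change only by small amounts, and the polar angle of $u$ satisfies $\varphi'=\omega+O(|E|)$. Cut the time after $\tau_2$ into half-cycles at the moments when $\varphi$ first reaches $\pi,2\pi,3\pi,\dots$. Suppose that at the start of a cycle $c$ is within $1/8$ of a configuration $\bar c$.

In the first half-cycle $B=0$, so $c$ changes only by $O(\int|E|)$ and $\Delta(c)=\Delta(\bar c)$. Moreover $\int\omega A\ge1$, because $A=1$ for angles in $[\pi/4,3\pi/4]$. So $d$ ends within $1/8$ of $\Delta(\bar c)$ in each component.

In the second half-cycle $A=0$, so $[d]=\Delta(\bar c)$ throughout. The tent function $2(\sigma(2u_1+1)-\sigma(2u_1))$ has integral $1$, and $\sigma(-4u_2)=1$ on its support during this half-cycle. Since $u_1'=-\omega u_2+O(|E|)$, we get $\int\omega B=1+O(\int|E|)$.

Thus one cycle adds $\Delta(\bar c)$ to $c$, up to a fixed multiple of $\int|E|$ over that cycle. These errors add up but are not amplified. By \eqref{summable} and induction, $c$ follows the computation with small error.

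We can now bound $\tau_3$. We have $h'\le-\beta+|E|$ whenever $1\le h\le5$. The same inequality holds for all $h\ge1$ once the machine has halted. If $h>4.5$ for $7S+7$ time units after $\tau_2$, then $\omega=\beta$ during that time, so the clock completes $S$ cycles and the machine halts. Once the machine has halted or $h\le4.5$, at most $12$ more time units bring $h$ down to $2.5$. This proves the first part of \eqref{run}.

It remains to follow $y$. Apart from the error $E$, it moves only during a \emph{write}, that is, the first half of a cycle in a writing state. A write pulls $y$ straight towards the label of that state. All writes come after the end $\tau_0$ of the step in which $j$ reaches $J$. Each step takes more than one time unit, so $\tau_0-\tau_1\ge J$. By \eqref{summable}, $J|\theta(\tau)-\theta(\tau_0)|$ is small for $\tau\ge\tau_0$.

Let $i_0$ be an integer nearest to $J\theta(\tau_0)$. During the write with integer address $i$, the argument of $\chi$ differs from $J\theta(\tau_0)-i$ by less than $1/4$. So this write acts only if $|i-i_0|\le2$, and $\chi=1$ when $i=i_0$. There are two cases.

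If $\theta(\tau_2)\notin[1.5,3.5]$, then $|y(\tau_2)|\le3\rho/4$. By (F1) and $J\ge10$, every write that acts has label $0$. So $|y|\le\rho$ up to time $\tau_3$, however far the computation gets.

If $\theta(\tau_2)\in[1.5,3.5]$, then $h(\tau_2)>7.9$. Hence $h>7$ until $q$ exceeds $Q-3/4$, and by then all writes are complete. Also $J\le i_0\le4J$. We claim that $|y-z_{i_0,l}|\le4\rho$ after row $l$ has been written. For $l=0$ this follows from Step 2, (F3) and $J\ge L/\rho$. During row $l\ge1$, consider the excess
\[
\max(|y-z_{i_0,l}|-3\rho,\ 0).
\]
By (F2) and induction it starts at most $4\rho$. By (F2) again, every label that acts is within $3\rho$ of $z_{i_0,l}$, so the excess grows by at most $\int|E|$. The write at $i=i_0$ multiplies it by at most $\exp(-k_2)\le1/10$, up to the same error. So the excess stays below $5\rho$ and ends below $\rho$. This proves the claim and, since $z_{i_0,l_*}=0$, the rest of \eqref{run}.

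\emph{Step 4: returning to rest.} After $\tau_3$ we have $h'=-\beta D(h)+O(|E|)$ as long as $h<3$. Since $\{\beta<1\}$ has measure less than $6$, the switch stays below $3$, and it exceeds $1$ for a total time of at most $8$. So $\alpha=\omega=0$ from now on, and $\nu=1$ outside a set of measure $14$. The variables $y,u,d$ relax linearly at rate $\nu$. In particular $|y|\le5\rho$, and $\xi$ stays in the interior of $\mathcal R$.

Altogether $\nu=1$ outside a set of measure at most $7S+45$. When $\nu=1$, the deviation $\delta_2$ of any coordinate other than $m$ from its rest value satisfies $|\delta_2|'\le-\min(|\delta_2|,\frac12)+|E|$. At other times its speed is bounded. Together with \eqref{lag}, this shows that $\xi$ stays in a compact set $Z$ depending only on $w$. It also shows that $|\xi-\xi^0|\le\rho$ outside a set $\mathcal B$ of uniformly bounded measure.

Lemma \ref{sink} now gives
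\[
|\xi-\xi^*|'\le-\tfrac12|\xi-\xi^*|+C_Z\,(\bar\mu+\varepsilon+\mathbf 1_{\mathcal B}),
\]
where $C_Z$ depends on $Z$. So $|\xi-\xi^*|$ is at most $O(\varepsilon)$ plus a function whose integral is uniformly bounded. The same is true of $|\mu|$ by \eqref{lag}. Decreasing $\varepsilon$ proves statement 1.

For statement 2 take $\varepsilon=0$. Steps 1 and 2 do not use the hypothesis $w=1$. While $\xi\in Z_0$ and $\tau\le0.3$ we have
\[
0.999\,m_0(\tau)\le m(\tau)\le m_0(\tau),\qquad m_0(\tau)=\tfrac{10}9\big(\exp(-\tau)-\exp(-10\tau)\big).
\]
In particular $\tau_2$ does not occur before time $0.3$, and Step 2 keeps $\xi$ in $Z_0$ until then. On $[0.22,0.3]$ we have $m_0>0.76$, so $\alpha=1$ there and $\theta(\tau_2)>7$. Hence $h(\tau_2)<1$ and $|y(\tau_2)|\le3\rho/4$. Thus $\tau_3=\tau_2$, the machine never runs, and Step 4 gives convergence.

On $[\tau_1,\tau_2]$ the point $y$ is within $2\rho$ of $\gamma_w(\theta)$, while $\theta$ passes from below $2$ to above $3$. At all other times $|y|\le\rho$. A straight-line homotopy in $N$ finishes the proof.
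\end{proof}

\section{Undecidability of R-Tipping}\label{main}

We next turn the model into a polynomial system with a compact trapping region. Adjoining auxiliary variables to make a vector field polynomial is standard \cite{GCB}, and compactification onto a sphere was used for Turing machines in \cite{CMP}. We also need the trapping region to retain the fundamental group of $\Sigma$, and the sink to stay hyperbolic.

Fix a rational polynomial $p$ on $\R^5$ such that $p>0$ on $N$, the set $\{p\ge-1\}$ is a compact subset of $O$, and $p$ has no critical value in $[-1,1]$. To find one, approximate a function equal to $1$ on $N$ and to $-1$ outside a compact subset of $O$. Subtract a high power of a multiple of $|y|^2$ to control infinity, shift by a small constant to make $0$ a regular value, and multiply by a large constant. Let $\Omega=\{\xi:p(y)>0\}$.

\begin{lemma}\label{lift}
From $w$ one can compute rational polynomials $a(Y)\ge0$ and $\Phi(Y)$, and a rational polynomial vector field $F_1(Y,\mu)$, in a dimension independent of $w$, with the following properties.
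\begin{enumerate}
\item The set $\{\Phi\le1/4\}$ is compact, and $F_1$ points strictly into it for every $\mu$. The first five coordinates of any of its points form a point of $O$.
\item There is a smooth embedding $\iota:\Omega\to\{\Phi=0\}$ whose first five coordinates are $y$, and $a>0$ on its image.
\item Near $\iota(\Omega)$ there are coordinates $(\xi,\Psi)$, with $\iota(\xi)=(\xi,0)$, in which $\dot Y=F_1$ becomes
\[
\dot\xi=a\,(G_\kappa(\xi)+10\mu e_m)+O(|\Psi|),\qquad\dot\Psi=-P\Psi.
\]
Here $P=P(\xi,\Psi,\mu)$ is a smooth lower triangular matrix with positive diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i=\sqrt{p_i(\xi)}$, $1\le i\le k$, be the square roots occurring in $G_\kappa$, and put $p_0=p$ and $v_0=\sqrt{p_0}$. For a suitable power $\kappa^I$, the field $\kappa^I(G_\kappa+10\mu e_m)$ is a polynomial $H(\xi,v,\mu)$. Treat the $v_i$ as independent variables, and set $\Pi=v_0\cdots v_k$ and $\psi_i=v_i^2-p_i$. Consider the polynomial system
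\begin{equation}\label{roots}
\dot\xi=\Pi H,\qquad\dot v_0=\frac{\Pi}{2v_0}\nabla p_0\cdot H,\qquad\dot v_i=\frac{\Pi}{2v_i}\nabla p_i\cdot H-v_i\psi_i\quad(i\ge1).
\end{equation}
It satisfies $\dot\psi_0=0$ and $\dot\psi_i=-2v_i^2\psi_i$ for $i\ge1$.

Let $\hat v$ collect all variables other than $(y,v_0)$, and write \eqref{roots} as $(\dot y,\dot v_0)=H_0$ and $\dot{\hat v}=H_1$. Introduce homogeneous coordinates $\zeta=(\hat\zeta,\zeta_0)$, with $\hat v=\hat\zeta/\zeta_0$. For a large $I'$, the expressions
\[
\hat H_0=\zeta_0^{I'}H_0,\qquad\hat H_1=\zeta_0^{I'}H_1,\qquad a_1=\zeta_0^{I'}\kappa^I\Pi
\]
are polynomials in $Y=(y,v_0,\zeta)$ and $\mu$. Define $a=a_1^2$ and $\Phi=\psi_0^2+(|\zeta|^2-1)^2$, and let
\[
F_1=a_1\Big(\hat H_0,\ \zeta_0\big(|\zeta|^2(\hat H_1,0)-(\hat\zeta\cdot\hat H_1)\,\zeta\big)\Big)-\nabla\Phi.
\]
The first term conserves both $\psi_0$ and $|\zeta|^2$, so $\dot\Phi=-|\nabla\Phi|^2$. On $\{\Phi\le1/4\}$ we have $|v_0^2-p(y)|\le1/2$ and $1/2\le|\zeta|^2\le3/2$. By the choice of $p$, this set is compact, $y\in O$ on it, and $\nabla\Phi\ne0$ on its boundary. This is statement 1.

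Define $\iota$ by taking $v_i=\sqrt{p_i}$, $|\zeta|=1$ and $\zeta_0>0$. Statement 2 is then clear. Where $\zeta_0$ and all the $v_i$ are positive, $\xi$ and $\Psi=(\psi_0,|\zeta|^2-1,\psi_1,\dots,\psi_k)$ are coordinates, and
\[
(\dot y,\dot v_0)=a_1\hat H_0-2\psi_0\nabla\psi_0,\qquad\dot{\hat v}=a_1|\zeta|^2\hat H_1.
\]
This gives the equation for $\xi$. The first two components of $\Psi$ decay at the rates $2|\nabla\psi_0|^2$ and $8|\zeta|^2$. For $i\ge1$, $\dot\psi_i$ equals $-2a_1\zeta_0^{I'}v_i^2\psi_i$ plus smooth multiples of those two components. This is statement 3.
\end{proof}

We can now prove the main result.

\begin{thm}\label{mainthm}
There are an integer $n$ and an algorithm that computes, from a word $w$ in the generators of $\mathcal G$, a polynomial vector field $F$ on $\R^n$ with rational coefficients, a rational vector $e$, a hyperbolic sink $X(0)$ of $F$, and a compact semi-algebraic set $W$, with the following properties. The family
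\[
f(x,\lambda)=F(x-\lambda e)
\]
has the stable path $X(\lambda)=X(0)+\lambda e$, and $W$ is robustly a trapping region. Moreover:
\begin{enumerate}
\item If $w=1$, the following holds robustly: $X([0,1])\subset\B(1)$, and for every nondecreasing shift the path is FBS and FIS and there is no R-tipping at any rate.
\item If $w\ne1$, the following holds robustly: $X([0,1])\not\subset\B(1)$, and for every shift the path is neither FBS nor FIS and there is R-tipping at some rate.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\kappa_0$ from Lemma \ref{key}, and $a,\Phi,F_1,\iota$ from Lemma \ref{lift}. By Tarski's decision procedure for real algebra, compute a rational $a_0>0$ with $1000a_0\le a\circ\iota$ on the compact set $Z_0$. Let $x=(\ell,Y)$, and let $f$ be the system
\begin{equation}\label{final}
\dot\ell=(a(Y)+a_0)(\lambda-\ell),\qquad\dot Y=F_1(Y,\lambda-\ell).
\end{equation}
It has the form $F(x-\lambda e)$ with $e=(1,0,\dots,0)$. It points strictly into
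\[
W=[-1,2]\times\{\Phi\le1/4\},
\]
and so does every nearby family.

The points $X(\lambda)=(\lambda,\iota(\xi^*))$ are equilibria, and $X(0)$ has computable algebraic coordinates. In the coordinates $(\Psi,\ell,\xi)$ the Jacobian there is block triangular, with diagonal blocks $-P$, $-(a+a_0)$ and $a\,DG_\kappa(\xi^*)$. By Lemma \ref{sink}, each of its eigenvalues $z$ satisfies
\begin{equation}\label{sector}
|\operatorname{Im}z|<-\operatorname{Re}z.
\end{equation}
So $X(\lambda)$ is a stable path.

Suppose $w=1$. Let $Z'\subset\Omega$ be a compact neighborhood of the set $Z$ in Lemma \ref{key}, and take an $\varepsilon$-solution of \eqref{final}. As long as $\xi\in Z'$ and $\ell\in[-1,2]$, the triangular form of $P$ gives $|\Psi|=O(\varepsilon)$, with a constant depending only on $w$. Change time by $d\tau=a(\iota(\xi))\,dt$. Then $(\ell,\xi)$ is an $O(\varepsilon)$-solution of the model system with
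\[
b=\frac{a(Y)+a_0}{a(\iota(\xi))},
\]
and $b\ge1$ if $\varepsilon$ is small enough. By Lemma \ref{key}, $\xi$ stays in $Z$ and $\ell$ stays near $[0,1]$, so this description is valid for all time. The function $a\circ\iota$ is bounded above and below by positive constants on $Z$. Hence Lemma \ref{key} shows that the path is uniformly tracked, and Proposition \ref{uniform} gives statement 1.

Suppose $w\ne1$. The set $\R\times\iota(\Omega)$ is locally invariant. On it, after the same change of time, \eqref{final} is exactly the model system with $b=1+a_0/a$, and $b\le1.001$ on $Z_0$. By the second part of Lemma \ref{key}, $X(0)\in\B(1)$ and the $y$-component of the jump orbit is freely homotopic to $\gamma_w$. Along the stable path $y$ is constant.

Let $U=\{y\in O\}\supset W$. Projection to $y$, followed by the retraction $O\to\Sigma$, maps the jump loop to a loop freely homotopic to $\gamma_w$. So the jump loop is not null-homotopic in $U$, and Theorem \ref{topological} gives statement 2.
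\end{proof}

\begin{cor}\label{undecidable}
Fix a nondecreasing parameter shift, and consider rational polynomial systems $F(x-\lambda e)$ in the dimension $n$ of Theorem \ref{mainthm}, given with a hyperbolic sink and a compact trapping region.
\begin{enumerate}
\item No algorithm decides, on all robust instances, whether there is R-tipping at some rate. The same is true for whether the path is FBS, whether it is FIS, and whether the line segment $X([0,1])$ lies in the basin $\B(1)$.
\item Every sufficient condition for R-tipping that can be confirmed by a finite computation fails for infinitely many systems that R-tip robustly.
\end{enumerate}
\end{cor}

\begin{proof}
An algorithm as in statement 1 would solve the word problem of $\mathcal G$. Now suppose that a condition as in statement 2 missed only finitely many of the systems built from words $w\ne1$. After adding these as special cases, we could list all words with $w\ne1$. The words with $w=1$ can also be listed, so the word problem would again be solvable.
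\end{proof}

For example, the condition in statement 2 may be provability in any sound, recursively axiomatized theory, such as set theory if it is sound. Some polynomial systems then R-tip, together with all their small perturbations, although the theory cannot prove that they do.

\section{Monotone Systems}\label{monotone}

A system is \emph{monotone} if $\partial f_i/\partial x_j\ge0$ for all $i\ne j$. It is strongly monotone when these inequalities are strict. For monotone systems, the criteria of \cite[Section 5]{KJ} are phrased in terms of the order of the equilibria. We show that no such criteria, and no others, can cover this class completely.

The construction combines Smale's embedding of arbitrary dynamics in an ordered system \cite{Sma} with the doubling of variables used for mixed monotone systems \cite{Smi}. The point requiring care is that the sink must remain a sink.

\begin{thm}\label{monthm}
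Theorem \ref{mainthm} holds in dimension $2n$ with a vector field whose off-diagonal partial derivatives are bounded below by a positive constant on all of $\R^{2n}$. The trapping region is now, in suitable linear coordinates, the product of a compact set with $\R^n$. In particular, Corollary \ref{undecidable} holds for strongly monotone polynomial systems with such trapping regions.
\end{thm}

\begin{proof}
Start from $F$, $e$ and $W$ in Theorem \ref{mainthm}, and let $A=DF(X(0))$. By \eqref{sector}, a real Jordan form of $A$ with sufficiently small nilpotent part has negative diagonal and is strictly diagonally dominant by columns. This is an open condition. So it holds after some rational linear change of coordinates, which can be found by search. In these coordinates choose a rational $c>0$ and a rational matrix $M$ with
\[
M_{ij}\ge|A_{ij}|+2c\quad(i\ne j),\qquad M_{ii}\ge A_{ii}+2c,\qquad\sum_iM_{ij}\le-c.
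\]
Since $F$ is a polynomial, we can compute integers $C_0$ and $k$ such that
\begin{equation}\label{growth}
|\partial_jF_i(x)-A_{ij}|\le c+C_0\big(|x-x_0|^2+|x-x_0|^{2k}\big)
\end{equation}
for all $x$ and all $x_0$ sufficiently close to $X(0)$.

For $v\in\R^n$ write $\bar v=\sum_iv_i$, and put
\[
R=|x-x_0|^2+4k^2\bar v^2,\qquad\psi(x,\bar v)=2C_0\,\bar v\,(R+R^k).
\]
Choose a rational $x_0$ so close to $X(0)$ that $2nC_0(R+R^k)<c/4$ at $(X(0),0)$. The new system is
\begin{equation}\label{doubled}
\dot x=F(x-\lambda e),\qquad\dot v=Mv+\psi(x-\lambda e,\bar v)\,(1,\dots,1).
\end{equation}

We check monotonicity in the coordinates $x^\pm=v\pm x$, and it is enough to take $\lambda=0$. Since $2|\bar v||x-x_0|\le R/(2k)$, we have
\[
\partial_{\bar v}\psi\ge2C_0(R+R^k),\qquad|\partial_{x_j}\psi|\le C_0(R+R^k).
\]
For signs $\epsilon,\epsilon'$,
\[
\frac{\partial\dot x_i^{\epsilon}}{\partial x_j^{\epsilon'}}=\frac12\Big(M_{ij}+\epsilon\epsilon'\,\partial_jF_i+\partial_{\bar v}\psi+\epsilon'\,\partial_{x_j}\psi\Big).
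\]
If $(i,\epsilon)\ne(j,\epsilon')$, then $M_{ij}+\epsilon\epsilon'A_{ij}\ge2c$. By \eqref{growth}, the derivative is therefore at least $c/2$.

In the $1$-norm, solutions of \eqref{doubled} satisfy
\begin{equation}\label{vbound}
\frac{d}{dt}|v|_1\le\big(-c+2nC_0(R+R^k)\big)|v|_1,
\end{equation}
with $R$ evaluated at $(x-\lambda e,\bar v)$. The coefficient is below $-c/2$ near $(X(\lambda),0)$, so these points are hyperbolic sinks. The set $W\times\R^n$ is robustly a trapping region, because the $x$-equation does not involve $v$.

If $w\ne1$, the jump loop lies in $\{v=0\}$ and is not null-homotopic in $U\times\R^n$, so Theorem \ref{topological} applies.

If $w=1$, take an $\varepsilon$-solution of \eqref{doubled}. Its $x$-component is an $\varepsilon$-solution of the original system. So it stays in $W_0$, and it lies within $\delta$ of $X(\lambda(t))$ outside a set of measure $t_*$. Fix $\delta$ small. As long as $|v|\le\delta$, the coefficient in \eqref{vbound} is bounded, and it is below $-c/2$ outside that set. The errors add a term $O(\varepsilon)$ to \eqref{vbound}. Gronwall's inequality gives $|v|\le C_\delta\,\varepsilon$, where $C_\delta$ does not depend on $\varepsilon$. For small $\varepsilon$ this bound holds for all time. Hence the path is uniformly tracked, and Proposition \ref{uniform} applies.
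\end{proof}

The unbounded factor is inessential. If leaving $W\times\{|v|\le1\}$ is counted as a failure to track, the same proof applies to perturbations that are small only on this compact set.

\section{Conclusion}\label{conclusion}

We have shown that the possibility of R-tipping cannot be decided, even for a rigid shift of a polynomial vector field and even when the answer is stable under perturbation. The same is true of FBS and FIS, so there is no general method for determining whether a path is FIS. Monotonicity does not remove the difficulty. On the positive side, Theorem \ref{topological} guarantees R-tipping from a single frozen orbit and the topology of a trapping region.

These results have limits. The systems are built for the purpose, and $n$ is large. When $w=1$, the size of the perturbations that we allow depends on the length of the computation, so the promise of robustness comes with no stated margin. R-tipping is understood as in \cite{APW,KJ}, namely as a failure to converge to $X(1)$, and we do not claim that the solution reaches another sink. It would be interesting to find the least dimension in which robust instances are undecidable, and to identify natural classes of systems in which they can be decided.

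\end{document}
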